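\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
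\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fa}{F^{\rm app}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title[Hydrodynamic limits of the Enskog equation]{Hilbert expansion of the Enskog equation for a dense gas: the Euler and Navier--Stokes limits at fixed volume fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Enskog equation describes hard spheres whose diameter is comparable with the mean free path. Its formal fluid limits have a non-ideal pressure and density-dependent transport coefficients. They are hard to justify because the nonlocal part of the collision operator is as singular as the local part. We prove the validity of the truncated Hilbert expansion on the three-dimensional torus at a fixed volume fraction. This gives the compressible Euler limit with the dense gas equation of state, the incompressible Euler limit, and the incompressible Navier--Stokes--Fourier limit with Enskog's coefficients. The limits hold for well-prepared data, as long as the fluid solution is smooth. They apply to the standard Enskog equation, and to the revised one within the range of convergence of its Mayer series. We assume neither a nonlinear $H$-theorem nor a small density, but only the positivity of an explicit inverse structure factor. If this quantity takes a negative value, we prove that the limits fail.
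\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper concerns the scaled Enskog equation
\begin{equation}\label{E}
\delta\,\pa_tF+v\cdot\nabla_xF=\frac1\ka\,\cQ(F),\qquad x\in\T^3=\R^3/\mathbb Z^3,\quad v\in\R^3 .
\end{equation}
Here $\ka$ is the diameter of the spheres, and $\delta$ is both the Strouhal and the Mach number. The density $\rho_F=\int F\,dv$ counts the particles in a cube of side $\ka$. Hence the volume fraction is $\pi\rho_F/6$, and the Knudsen number is of order $\ka$. Put $s^\pm=\max(\pm s,0)$ and
\[
w=v-v_*,\qquad v'=v-(w\cdot\om)\om,\qquad v_*'=v_*+(w\cdot\om)\om .
\]
The collision operator is
\begin{equation}\label{Q}
\begin{aligned}
\cQ(F)(x,v)=\int_{\R^3}\int_{\Sp}Y_F\big(x+\tfrac\ka2\om,\om\big)\big\{&(w\cdot\om)^-F(x,v')F(x+\ka\om,v_*')\\
&-(w\cdot\om)^+F(x,v)F(x+\ka\om,v_*)\big\}\,d\om\,dv_* .
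\end{aligned}
\end{equation}
The correlation factor $Y_F(x,\om)=Y_\om[\rho_F(x+\ka\,\cdot)]$ depends on the density around the point of contact.

Let $I\subset(0,\infty)$ be an open interval. We suppose that $Y_\om[r]$ is defined for continuous functions $r$ on $\R^3$ with values in a compact subset of $I$, and has the following properties.
\begin{itemize}
\item[(Y1)] $Y_{-\om}=Y_\om$, and $Y_{O\om}[r\circ O^{-1}]=Y_\om[r]$ for $O\in O(3)$. For constant $\rho\in I$, the number $\chi(\rho):=Y_\om[\rho]$ is positive.
\item[(Y2)] $Y_\om$ is $C^\infty$ for the supremum norm. For each $k\ge1$ and each compact interval $J\subset I$ there are positive measures $\fm_{k,\om}$ on $\R^{3k}$, with every moment bounded uniformly in $\om$, such that
\[
|D^kY_\om[r](s_1,\dots,s_k)|\le\int|s_1(z_1)\cdots s_k(z_k)|\,d\fm_{k,\om}\qquad\text{if }r(\R^3)\subset J .
\]
\end{itemize}
The Boltzmann--Enskog equation has $Y\equiv1$. The standard Enskog equation \cite{Enskog} has $Y_\om[r]=\chi(r(0))$ with $\chi$ smooth and positive, and then $\fm_{k,\om}$ is a point mass. In the revised equation of van Beijeren and Ernst \cite{vBE}, $Y$ is the equilibrium pair correlation functional of hard spheres. It is given by a Mayer series
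\[
Y_\om[r]=1+\sum_{m\ge1}\int y_m(\om;z)\,r(z_1)\cdots r(z_m)\,dz,
\]
where $y_m$ is supported in $\{\max_i|z_i|\le m+1\}$. Termwise differentiation gives (Y2) on $I=(0,R)$ whenever $\sum R^m\|y_m\|_{L^1}<\infty$. This convergence is known for small $R$, see \cite{Jansen}.

For the Boltzmann equation, the compressible Euler limit of smooth flows was obtained from a truncated Hilbert expansion by Caflisch \cite{Caflisch}. Guo, Jang and Jiang \cite{GJJ} gave an $L^2$--$L^\infty$ proof, and Guo, Huang and Wang \cite{GHW} treated a specular half-space. For the incompressible Euler limit we refer to \cite{DEL,SR,BK}, and for the Navier--Stokes limit to \cite{DEL,GSR,Guo06}. Huang, Wang, Wang and Xiao \cite{HWWX} justified the incompressible Euler limit in a channel, by an expansion in which the Mach and Knudsen numbers are different powers of one parameter. All these limits describe a perfect gas. The same is true of the passage from hard sphere dynamics to fluid equations by Deng, Hani and Ma \cite{DHM}, where the volume fraction tends to zero; see the discussion in \cite{PS}. A non-ideal pressure was obtained by Olla, Varadhan and Yau \cite{OVY} for a particle system with noise.

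For the Enskog equation, the existence theory at fixed $\ka$ and the limit towards the Boltzmann equation are treated in \cite{AC,BLPT}. The formal fluid limits go back to Enskog's work of 1922, see \cite[Chapter 16]{CC}. The closest mathematical works are those of Lachowicz \cite{Lach} on the compressible scaling and of Jagodzi\'nski and Lachowicz \cite{JL} on incompressible scalings of the Boltzmann--Enskog equation. They study how the limit system depends on the ratio between the diameter and the mean free path. At a fixed volume fraction, we know of no earlier construction of solutions that converge to a general smooth flow on its whole interval of existence. Nor do we know of a theorem that identifies the densities for which this is possible.

Our aim is to settle both questions with the scheme of \cite{HWWX}. We take
\begin{equation}\label{scale}
\delta=\e^a,\qquad \ka=\e^b,\qquad \tau:=\delta\ka,\qquad a,b\in\mathbb Z,\quad 0\le a\le b,\quad b\ge1 .
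\end{equation}
The scaling of \cite{HWWX} is $(a,b)=(n-2,n)$.

\subsection{Asymptotic expansion}
For $\bU=(\rho,U,\theta)$ we write
\[
M[\bU]=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Big\{-\frac{|v-U|^2}{2\theta}\Big\},\qquad E=\frac\rho2(3\theta+|U|^2).
\]
The pressure of the dense gas is
\[
p=\theta\,\fp(\rho),\qquad \fp(\rho)=\rho+\frac{2\pi}3\rho^2\chi(\rho).
\]

\subsubsection{Compressible regime} If $a=0$, the leading term is a local Maxwellian whose parameters solve
\begin{equation}\label{CE}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho U)=0,\\
&\pa_t(\rho U)+\dv(\rho U\otimes U)+\nabla p=0,\\
&\pa_tE+\dv((E+p)U)=0 .
\end{aligned}\right.
\end{equation}

\subsubsection{Incompressible regimes} If $a\ge1$, the leading term is $M[\bar\rho+\delta r,\delta u,1+\delta\vartheta]$ with a constant $\bar\rho$, and
\begin{equation}\label{IE}
\left\{\begin{aligned}
&\dv u=0,\qquad \fp'(\bar\rho)\,r+\fp(\bar\rho)\,\vartheta=0,\\
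&\bar\rho\,(\pa_tu+u\cdot\nabla u)+\nabla P=\iota\lambda_1\Delta u,\\
&\bar\rho c_p(\pa_t\vartheta+u\cdot\nabla\vartheta)=\iota\lambda_2\Delta\vartheta .
\end{aligned}\right.
\end{equation}
Here $\iota=0$ if $a<b$, and $\iota=1$ if $a=b$. The coefficients are the values at $(\rho,\theta)=(\bar\rho,1)$ of $c_p=\frac32+\fp^2/(\rho^2\fp')$ and of
\begin{equation}\label{coef}
\begin{gathered}
\lambda_1=\Big(1+\frac{2y}5\Big)^2\frac{\lambda_1^B}\chi+\frac35\varpi,\qquad
\lambda_2=\Big(1+\frac{3y}5\Big)^2\frac{\lambda_2^B}\chi+\frac32\varpi,\\
y=\frac{2\pi}3\rho\chi,\qquad \varpi=\frac49\rho^2\chi\sqrt{\pi\theta}.
\end{gathered}
\end{equation}
The positive numbers $\lambda_1^B,\lambda_2^B$ are the viscosity and heat conductivity of the Boltzmann equation, see \eqref{coefB}.

\subsubsection{Stable densities} A further condition arises on the scale of one diameter. For $\rho\in I$, define a vector-valued measure $W_\rho$ on $\R^3$ by
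\begin{equation}\label{W}
\int s(z)\,W_\rho(dz)=\int_{\Sp}\om\Big\{\chi(\rho)s(\om)+\rho\,DY_\om[\rho]\big(s(\tfrac\om2+\cdot)\big)\Big\}d\om .
\end{equation}
By (Y1) it is equivariant under $O(3)$, so it equals $z/|z|$ times a radial measure. Consequently
\begin{equation}\label{V}
W_\rho=-\nabla V_\rho,\qquad V_\rho(z):=\frac1{4\pi}\int_{|z'|>|z|}\frac{z'\cdot W_\rho(dz')}{|z'|^3},
\end{equation}
and $\int\la z\ra|V_\rho|\,dz\le C\int\la z\ra^2|W_\rho|(dz)$. Let $\widehat V_\rho(\xi)=\int e^{-i\xi\cdot z}V_\rho\,dz$. We call $\rho$ \emph{stable} if
\begin{equation}\label{stable}
1+\rho\,\widehat V_\rho(\xi)>0\qquad\text{for all }\xi\in\R^3 .
\end{equation}
By the Riemann--Lebesgue lemma, the stable densities form an open set, and \eqref{stable} holds with a uniform lower bound on its compact subsets. The measure $DY_\om[\rho]$ is even and has mass $\chi'(\rho)$. Thus $3\int V_\rho=\int z\cdot W_\rho(dz)=4\pi\chi+2\pi\rho\chi'$, that is,
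\begin{equation}\label{zero}
1+\rho\,\widehat V_\rho(0)=\fp'(\rho).
\end{equation}
In particular $\fp'>0$ at a stable density.

\subsection{Hilbert expansion}
Fix $T>0$ and a fluid solution of class $C^\infty([0,T]\times\T^3)$, of one of the following two kinds.
\begin{itemize}
\item[(C)] If $a=0$: a solution $\bU_0=(\rho_0,U_0,\theta_0)$ of \eqref{CE} with $\theta_0>0$, such that every value of $\rho_0$ is stable. Put $M_0=M[\bU_0]$ and $\theta_*=\max\theta_0$.
\item[(I)] If $a\ge1$: a solution $(r_0,u_0,\vartheta_0,P_0)$ of \eqref{IE}, with $\bar\rho$ stable. Put $M_0=M[\bar\rho+\delta r_0,\delta u_0,1+\delta\vartheta_0]$ and $\theta_*=1$.
\end{itemize}
Such solutions exist locally in time by the classical theory. With $\mu(v)=\exp\{-|v|^2/(16\theta_*)\}$, we use the norms
\[
\|R\|_s=\|\mu^{-1/2}R\|_{H^s_xL^2_v},\qquad \|R\|_{s,\pm}=\|\la v\ra^{\pm1/2}R\|_s,
\]
\[
\|R\|_{X^s}=\sup_{[0,T]}\|R\|_s+\Big(\int_0^T\|R\|_{s,+}^2dt\Big)^{1/2},\qquad
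\|S\|_{Z^s}=\Big(\int_0^T\|S\|_{s,-}^2dt\Big)^{1/2}.
\]
Elements of $X^s$ are required to be continuous in $t$ for $\|\cdot\|_s$. We look for solutions of the form
\begin{equation}\label{ansatz}
F=\Fa+R,\qquad \Fa=M[\bU^\e]+\sum_{j=1}^N\ka^jG_j[\bU^\e],
\end{equation}
where the $G_j$ carry no mass, momentum or energy, and $\bU^\e$ is given by a finite expansion in $\e$.

\begin{theorem}\label{thm1}
Assume {\rm(Y1)}, {\rm(Y2)}, \eqref{scale}, and {\rm(C)} or {\rm(I)}. Let $K\ge8$ and $N>(a+b)K+a$ be integers, and let $\Fa$ be the expansion constructed in Proposition \ref{prop}. There are $\e_0,C>0$ with the following property. If $0<\e\le\e_0$ and
\begin{equation}\label{data}
\|F_{\rm in}-\Fa(0)\|_2\le\tau^K,
\end{equation}
then \eqref{E} has a solution $F\in X^2$ on $[0,T]$ with $F(0)=F_{\rm in}$ and
\begin{equation}\label{main}
\|F-\Fa\|_{X^2}\le C\tau^{K-3},\qquad \sup_{[0,T]}\ \delta^{-1}\|F-M_0\|_2\le C\e .
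\end{equation}
It is the only solution with these properties. If $F_{\rm in}\ge0$, then $F\ge0$. Nonnegative data satisfying \eqref{data} exist.
\end{theorem}

\begin{theorem}\label{thm2}
Assume {\rm(Y1)}, {\rm(Y2)} and \eqref{scale}. Suppose that $\bar\rho\in I$ and $1+\bar\rho\,\widehat V_{\bar\rho}(\xi)<0$ for some $\xi$. Let $M=M[\bar\rho,0,1]$ and $\theta_*=1$. There is $c_0>0$ such that, for every $K\ge1$, equation \eqref{E} has nonnegative solutions along a sequence $\e\to0$ with
\[
\|F(0)-M\|_2\le\tau^K,\qquad \|F(t_\e)-M\|_0\ge c_0\quad\text{for some }t_\e\le C_K\tau|\log\e| .
\]
\end{theorem}

\begin{remark}
By Sobolev embedding, the convergence in \eqref{main} is uniform in $(t,x)$. For $a=0$ it is the compressible Euler limit. For $a\ge1$ it shows that
\[
\frac{F-M[\bar\rho,0,1]}{\delta}=\Big\{\frac{r_0}{\bar\rho}+u_0\cdot v+\frac{\vartheta_0}2(|v|^2-3)\Big\}M[\bar\rho,0,1]+O(\e).
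\]
This is the incompressible Euler limit if $a<b$, and the Navier--Stokes--Fourier limit if $a=b$. Theorem \ref{thm2} shows that \eqref{stable} is sharp, apart from the borderline case in which its left side has minimum zero.
\end{remark}

\begin{remark}
For the standard Enskog equation, $V_\rho=\chi\mathbf 1_{|z|<1}+4\rho\chi'\mathbf 1_{|z|<1/2}$, and
\[
1+\rho\widehat V_\rho(\xi)=1+\frac{4\pi}3\rho\chi\,\mathfrak j(|\xi|)+\frac{2\pi}3\rho^2\chi'\,\mathfrak j\Big(\frac{|\xi|}2\Big),\qquad
\mathfrak j(k)=\frac{3(\sin k-k\cos k)}{k^3}.
\]
One has $\mathfrak j>-0.087$. So $\rho$ is stable whenever $\chi'(\rho)\ge0$ and $\fp'(\rho)\le12$. Let $\phi=\pi\rho/6$ be the volume fraction. For $Y\equiv1$ this covers every $\phi\le1$, while Theorem \ref{thm2} applies for large $\rho$ although \eqref{CE} remains hyperbolic. For the Carnahan--Starling factor $\chi=(1-\phi/2)(1-\phi)^{-3}$, the same rough test covers $\phi\le0.3$. For the revised equation, $p$ is the exact virial pressure of hard spheres, and all densities below a fixed positive threshold are stable.
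\end{remark}

\begin{remark}
As in \cite{Caflisch,HWWX}, the data are well prepared. We do not treat physical walls, and we make no claim about deriving \eqref{E} from particle dynamics.
\end{remark}

We now describe the proof. Three ideas come from the interior analysis of \cite{HWWX}. The first is the expansion in one parameter under \eqref{scale}. The second is that the correctors solve linear fluid systems with a prescribed divergence, whose compatibility conditions fix the mean pressures. The third is to linearize at the local Maxwellian that carries the flow. Since the expansion can be pushed to any order, it suffices to bound the linearized evolution by a fixed power of $\e^{-1}$.

For the Enskog equation this bound is the main difficulty. On wavelengths of order $\ka$, the shifts in \eqref{Q} and the variation of $Y$ produce terms of size $\tau^{-1}$. These terms act on the null space of the linearized Boltzmann operator, so its coercivity does not control them. We show that the linearized operator is the sum of a dissipative part, a skew-symmetric part and the force generated by $V_\rho$, up to an error of order one. The work of the force is then absorbed into the energy by means of the continuity equation.

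At a constant state of the revised equation, such a splitting is familiar in physics \cite{vBE,dSC}. There the left side of \eqref{stable} is the inverse structure factor, and our energy is the second variation of R\'esibois's $H$-function \cite{Res}. A sign change of this kind is the instability of Kirkwood and Monroe \cite{KM}. We use the observation that isotropy alone provides the splitting, and we carry it over to variable states. The errors grow in $v$. They are placed in the strongly damped component of Caflisch's decomposition \cite{Caflisch}.

The paper is arranged as follows. In \S2 we reduce the expansion to a system of conservation laws, which is solved to all orders in \S3. The linear estimate is proved in \S4. Theorems \ref{thm1} and \ref{thm2} are proved in \S5 and \S6. The transport coefficients are computed in Appendix \ref{app}.

\medskip
\noindent\textbf{Notations.} Constants are independent of $\e$, which is always taken small. We write $\la v\ra=(1+|v|^2)^{1/2}$ and $c=v-U$. The unweighted $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. A star means evaluation at $v_*$. A prime on a function of $(v,v_*)$ means evaluation at $(v',v_*')$. For fixed $\om$, the map $(v,v_*)\mapsto(v',v_*')$ is an involution that preserves Lebesgue measure, momentum and energy, and reverses the sign of $w\cdot\om$.

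\section{Reformulation of the Hilbert expansion}

\subsection{Estimates for the collision operator}
Let $Q(F_1,F_2)=\iint(w\cdot\om)^+\{F_1(v')F_2(v_*')-F_1(v)F_2(v_*)\}\,d\om\,dv_*$ be the Boltzmann operator. For $M=M[\bU]$, put $\cL G=Q(M,G)+Q(G,M)$. A function is \emph{microscopic} if its integrals against $1,v,|v|^2$ vanish. Let $\bP$ be the projection onto $\operatorname{span}\{M,vM,|v|^2M\}$ along the microscopic functions. For a Maxwellian $m(v)$, define
\[
\bK_m\varphi=\frac1{\sqrt m}\iint|w\cdot\om|\big\{(\sqrt m\varphi)(v')m(v_*')+m(v')(\sqrt m\varphi)(v_*')+m(v)(\sqrt m\varphi)(v_*)\big\}d\om\,dv_* .
\]

We use the following classical facts, see \cite[Chapter 7]{CIP} and \cite[Lemma 3]{Guo10}. The operator $\cL$ is self-adjoint in $L^2(M^{-1}dv)$, and it is negative with bounded inverse on microscopic functions. The operator $\bK_m$ is compact on $L^2(\R^3)$. For $m=M[1,0,1]$ its kernel $k\ge0$ satisfies
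\begin{equation}\label{grad}
\sup_v\int k(v,\eta)^2d\eta<\infty,\qquad \int k(v,\eta)e^{s(|v|^2-|\eta|^2)}d\eta\le\frac{C_s}{\la v\ra}\quad\Big(0\le s<\frac14\Big).
\end{equation}

Let $\cG$ be the class of functions $g(\bU,v)$ that are smooth in $\bU\in I\times\R^3\times(0,\infty)$ and satisfy $|\pa_\bU^\alpha g|\le C_{\alpha,\gamma}M[\bU]^\gamma$ for all $\alpha$ and all $\gamma\in(0,1)$, locally uniformly in $\bU$.

\begin{lemma}\label{lemG}
{\rm(i)} Let $m=M[1,0,1]$ and $0\le s<\frac14$. If $\varphi\in L^2$ and $|\varphi|\le C_0(\bK_m|\varphi|+e^{-s|v|^2})$, then $|\varphi|\le C(1+\|\varphi\|)e^{-s|v|^2}$.

{\rm(ii)} If $g\in\cG$ is microscopic, then $\cL^{-1}g\in\cG$.
\end{lemma}

\pf The first bound in \eqref{grad} gives $|\varphi|\le C(1+\|\varphi\|)$. Put $e_l=\min(e^{s|v|^2},l)$, so that $e_l(v)/e_l(\eta)\le1+e^{s(|v|^2-|\eta|^2)}$. Using the second bound in \eqref{grad} outside a large fixed ball, we get
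\[
\sup e_l|\varphi|\le C(1+\|\varphi\|)+\tfrac12\sup e_l|\varphi| .
\]
Letting $l\to\infty$ proves (i).

By an affine change of $v$, part (i) and the $L^2$ bound show that $\cL^{-1}$ is bounded on microscopic functions for the norm $\sup M^{-\gamma}|\cdot|$, if $\frac12<\gamma<1$. Let $G=\cL^{-1}g$, and mark by a tilde the quantities at a nearby state. Then
\[
\cL(\tilde G-G)=\tilde g-g-Q(\tilde M-M,\tilde G)-Q(\tilde G,\tilde M-M),
\]
and $\tilde G-G$ is microscopic. Also $\tilde M^{\gamma}\le CM^{\gamma'}$ if $\gamma'<\gamma$ and the two states are close. So $G$ is Lipschitz in $\bU$ in each of these norms. The same identity then shows that it is differentiable, with $\pa G=\cL^{-1}\{\pa g-Q(\pa M,G)-Q(G,\pa M)\}$. Induction on the number of derivatives gives (ii). \epf

In the next lemma, $|g|_0=\|\mu^{-1/2}g\|_{L^2_v}$ and $|g|_\pm=|\la v\ra^{\pm1/2}g|_0$.

\begin{lemma}\label{lemN}
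For every fixed $\om$,
\begin{equation}\label{bil}
\Big|\int|w\cdot\om|\big\{|g_1(v')g_2(v_*')|+|g_1(v)g_2(v_*)|\big\}dv_*\Big|_-\le C\big(|g_1|_0|g_2|_++|g_1|_+|g_2|_0\big).
\end{equation}
If $F$ lies in a bounded subset of $X^2$ and $\rho_F$ takes values in a fixed compact subset of $I$, then
\begin{equation}\label{D2}
\|D^2\cQ(F)(R_1,R_2)\|_{Z^2}\le C\|R_1\|_{X^2}\|R_2\|_{X^2}.
\end{equation}
Both statements remain true if $\mu$ is replaced by any centered Maxwellian.
\end{lemma}

\pf The loss term in \eqref{bil} is at most $C\la v\ra|g_1(v)||g_2|_0$. By the Cauchy--Schwarz inequality, the square of the gain term is at most
\[
C\la v\ra\mu(v)\int|w\cdot\om|\,\frac{g_1(v')^2g_2(v_*')^2}{\mu(v')\mu(v_*')}\,dv_* .
\]
Divide by $\la v\ra\mu$, integrate in $v$, and pass to the primed variables. This proves \eqref{bil}.

Next, for $k\ge0$,
\[
\sup_\om\big\|D^kY_\om[\rho_F(x+\ka\,\cdot)]\big(n_1(x+\ka\,\cdot),\dots,n_k(x+\ka\,\cdot)\big)\big\|_{H^2_x}\le C\prod_i\|n_i\|_{H^2}.
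\]
Indeed, by the chain rule and (Y2), each derivative of order at most two is bounded by averages of products of translates of the $n_i$ and $\rho_F$, carrying at most two derivatives in total. Minkowski's inequality and $H^2\subset L^\infty\cap W^{1,4}$ give the bound.

Finally, \eqref{Q} is trilinear in $(Y_F,F,F)$, and for fixed $\om$ its factors are translated in $x$. So \eqref{D2} follows from \eqref{bil} and the product estimate in $H^2(\T^3)$ for functions with values in Hilbert spaces. \epf

\subsection{Reduction to conservation laws}
By a \emph{differential polynomial of weight $j$} we mean a finite sum of terms $g(\bU,v)\,\pa^{\alpha_1}\bU\cdots\pa^{\alpha_l}\bU$. Here $\pa=(\delta\pa_t,\nabla_x)$, $|\alpha_i|\ge1$, $\sum|\alpha_i|=j$ and $g\in\cG$. For quantities that do not depend on $v$, the coefficients $g$ are smooth functions of $\bU$.

\begin{lemma}[Reformulation of the expansion]\label{lemR}
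For each $N$ there are differential polynomials $G_j,\Pi_j,q_j$ of weight $j$, $1\le j\le N$, with $G_j$ microscopic, such that the following holds. Put $\Pi=\sum\ka^j\Pi_j$ and $q=\sum\ka^jq_j$. Let $\bU^\e=(\rho,U,\theta)$ be bounded in $C^\infty$, with values in a fixed compact subset of $I\times\R^3\times(0,\frac54\theta_*]$. Suppose that it solves
\begin{equation}\label{CL}
\left\{\begin{aligned}
&\delta\pa_t\rho+\dv(\rho U)=0,\\
&\delta\pa_t(\rho U)+\dv(\rho U\otimes U+\Pi)+\nabla p=0,\\
&\delta\pa_tE+\dv((E+p)U+q)=0
\end{aligned}\right.
\end{equation}
up to $O(\e^N)$ in $C^\infty$. Then the function $\Fa$ in \eqref{ansatz} satisfies
\begin{equation}\label{res}
\mathcal R:=\delta\pa_t\Fa+v\cdot\nabla_x\Fa-\ka^{-1}\cQ(\Fa),\qquad |\pa_x^\alpha\mathcal R|\le C_\alpha\e^N\mu^2 .
\end{equation}
Moreover, with $\mathbb D(U)=\nabla U+\nabla U^T-\frac23\dv U\,\mathrm{Id}$,
\begin{equation}\label{NS}
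\Pi_1=-\lambda_1\mathbb D(U)-\varpi\dv U\,\mathrm{Id},\qquad q_1=\Pi_1U-\lambda_2\nabla\theta .
\end{equation}
\end{lemma}

\pf The proof has three steps. Formula \eqref{NS} is proved in Appendix \ref{app}.

\emph{Step 1. Collisional fluxes.} We recall the conservative form of the equation, cf.\ \cite{CC,CG}. For $\psi=1$, $v$ or $\frac12|v|^2$, let
\[
\mathfrak t^\psi(x,\om)=Y_F(x,\om)\iint(w\cdot\om)^+\{\psi(v)-\psi(v')\}F(x-\tfrac\ka2\om,v)F(x+\tfrac\ka2\om,v_*)\,dv\,dv_* .
\]
Then $\int\psi\cQ(F)\,dv=-\int\mathfrak t^\psi(x+\frac\ka2\om,\om)\,d\om$. Exchanging $v$ and $v_*$ shows that $\mathfrak t^\psi$ is odd in $\om$. Hence
\begin{equation}\label{flux}
\frac1\ka\int\psi\,\cQ(F)\,dv=-\dv\cJ^\psi,\qquad \cJ^\psi=\frac12\int_{-1/2}^{1/2}\int_{\Sp}\om\,\mathfrak t^\psi(x+s\ka\om,\om)\,d\om\,ds .
\end{equation}
In particular $\cJ^1=0$. For $F=M$ and $\ka=0$ we use $\iint((w\cdot\om)^+)^2MM_*\,dv\,dv_*=\rho^2\theta$. The other two fluxes are then $(p-\rho\theta)\mathrm{Id}$ and $(p-\rho\theta)U$.

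\emph{Step 2. The microscopic part.} Fix $\bU$ and $\delta$, and regard $\ka$ as an independent parameter. If the $G_j$ are microscopic, the density of $\Fa$ is $\rho$. By (Y2), the forms $D^kY_\om$ extend to continuous functions of polynomial growth. Taylor's formula along segments then shows that $Y_\om[\rho(x+\frac\ka2\om+\ka\,\cdot)]$ is smooth in $(t,x,\ka)$, and that the chain rule applies. Its $j$-th Taylor coefficient at $\ka=0$ has weight $j$ and is bounded in $\om$.

Expand $\mathcal R$ in powers of $\ka$. The coefficient of $\ka^{-1}$ is $-\chi Q(M,M)=0$. For $1\le j\le N$, the coefficient of $\ka^{j-1}$ is $H_j-\chi\cL G_j$, where $H_j$ is built from $M,G_1,\dots,G_{j-1}$. Collision integrals preserve $\cG$, since $(MM_*)'=MM_*$. So $H_j$ is a differential polynomial of weight $j$. By Lemma \ref{lemG} we may define
\[
G_j=\chi^{-1}\cL^{-1}(\mathbf I-\bP)H_j .
\]
The bound on $\theta$ gives $\la v\ra^kM^{1/2}\le C_k\mu^3$. Hence the Taylor remainder and its derivatives are $O(\ka^N\mu^2)$, and the same holds for $(\mathbf I-\bP)\mathcal R$.

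\emph{Step 3. The macroscopic part.} By \eqref{flux},
\[
\int\psi\mathcal R\,dv=\delta\pa_t\int\psi M\,dv+\dv\Big(\int v\psi\Fa dv+\cJ^\psi\Big).
\]
The mass flux is exactly $\rho U$. Let $\Pi_j$ and $q_j$ be the coefficients of $\ka^j$ in the momentum and energy fluxes. By Step 1, the moments of $\mathcal R$ are the left sides of \eqref{CL}, up to $O(\ka^{N+1})$. This bounds $\bP\mathcal R$ and proves \eqref{res}. \epf

\section{The solutions of the expansion}

\begin{proposition}\label{prop}
Assume {\rm(C)} or {\rm(I)}. For each $N\ge1$ there is a family $\bU^\e=(\rho,U,\theta)$ satisfying the hypotheses of Lemma \ref{lemR}. The values of $\rho$ lie in a fixed compact interval $J$ of stable densities. With $M=M[\bU^\e]$, we have for all $\gamma\in(0,1)$ and all $\alpha$,
\begin{equation}\label{bg}
|\nabla_{t,x}\bU^\e|\le C\delta,\qquad |\Fa-M|\le C_\gamma\tau M^\gamma,\qquad |\pa_x^\alpha\Fa|\le C_\alpha\mu^3,
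\end{equation}
and $\|\Fa-M_0\|_2\le C\e\delta$.
\end{proposition}

\pf In each regime we reduce \eqref{CL} to an equation $\cN(\e;\bw)=0$. The operator $\cN$ will depend smoothly on $\e$, and the given fluid solution $\bw_0$ will satisfy $\cN(0;\bw_0)=0$. Insert $\bw=\sum_{k<N}\e^k\bw_k$. The coefficient of $\e^k$ vanishes if
\begin{equation}\label{hier}
D\cN(0;\bw_0)\,\bw_k=\mathfrak f_k,
\end{equation}
where $\mathfrak f_k$ is smooth and is determined by $\bw_0,\dots,\bw_{k-1}$. If \eqref{hier} has a smooth solution on $[0,T]$ for each $k$, then $\cN(\e;\bw)=O(\e^N)$ in $C^\infty$.

\emph{Step 1. The case $a=0$.} Take $\bw=\bU$, and let $\cN$ be the left side of \eqref{CL}. Then \eqref{hier} is the linearization of \eqref{CE}. In the variables $(\rho,U,\theta)$ it is symmetrized by $\operatorname{diag}(\theta\fp'/\rho,\ \rho\,\mathrm{Id},\ 3\rho/(2\theta))$, which is positive by \eqref{zero}. So it has a smooth solution on $[0,T]$ with zero initial data.

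\emph{Step 2. The case $a\ge1$.} The unknown is $\bw=(\vartheta,u,P)$. We set
\[
r=-\frac{\fp(\bar\rho)}{\fp'(\bar\rho)}\vartheta,\qquad \rho=\bar\rho+\delta r,\qquad U=\delta u,\qquad p=\fp(\bar\rho)+\delta^2P,\qquad \theta=\frac p{\fp(\rho)} .
\]
Then $\theta=1+\delta\vartheta+O(\delta^2)$. With $\bar h=\frac32+\fp(\bar\rho)/\bar\rho$, Taylor's formula gives
\[
E-\bar h\rho+\fp(\bar\rho)=\delta\bar\rho c_p\vartheta+\delta^2\mathfrak e,\qquad
\mathfrak e|_{\delta=0}=\frac{3\bar\rho}{2\fp(\bar\rho)}P+\mathfrak e_0(\vartheta,u),
\]
where $\mathfrak e$ is smooth in $(\delta,\bw)$. Write $[g]$ for the mean of $g$ over $\T^3$, and define
\begin{align*}
\cN_1&=\dv(\rho u)+\delta\pa_t(r-[r]),\\
\cN_2&=\pa_t(\rho u)+\dv(\rho u\otimes u+\delta^{-2}\Pi)+\nabla P,\\
\cN_3&=\pa_t\big(\bar\rho c_p\vartheta+\delta(\mathfrak e-[\mathfrak e])\big)+\dv\big((\bar\rho c_p\vartheta+\delta\mathfrak e+\delta P)u+\delta^{-2}q\big),\\
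\cN_4&=[\mathfrak e].
\end{align*}
The first two lines of \eqref{CL} are $\delta(\cN_1+\delta\pa_t[r])$ and $\delta^2\cN_2$. The third line minus $\bar h$ times the first is $\delta^2(\cN_3+\delta\pa_t\cN_4)$. Also $\pa_t[r]$ is a constant multiple of $[\cN_3]$. Thus $\cN=O(\e^N)$ implies \eqref{CL} up to $O(\e^N)$.

Every term of $\Pi_j$ and $q_j$ contains a derivative of $\bU$, hence a factor $\delta$. Since $\ka/\delta=\e^{b-a}$, the operator $\cN$ is smooth at $\e=0$. By \eqref{NS}, the equation $\cN(0;\bw)=0$ is \eqref{IE} together with a condition on $[P]$. We meet this condition by adding a function of $t$ to $P_0$.

The first equation in \eqref{hier} is $\bar\rho\dv u_k=\mathfrak f_{k,1}$. Its compatibility condition $[\mathfrak f_{k,1}]=0$ holds because $[\cN_1]\equiv0$. The field $u_k-\bar\rho^{-1}\nabla\Delta^{-1}\mathfrak f_{k,1}$ is divergence free. It solves the linearized Euler or Navier--Stokes equations around $u_0$ with a known smooth force. We solve these on $[0,T]$ with zero data, which gives $u_k$ and $\nabla P_k$. The third equation is then a linear transport or transport--diffusion equation for $\vartheta_k$. The fourth determines $[P_k]$.

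\emph{Step 3. Bounds.} In both cases, all derivatives of $\bU^\e$ are $O(\delta)$, and $\bU^\e$ differs from the parameters of $M_0$ by $O(\e\delta)$ in $C^\infty$. Each $G_j$ has positive weight, so $\pa_x^\alpha G_j=O(\delta M^\gamma)$. Since stability is an open condition, all the assertions follow. \epf

\section{Uniform estimates for the linearized equation}

In this section $M=M[\bU^\e]$ and $\Fa$ are those of Proposition \ref{prop}. We study
\begin{equation}\label{lin}
\cT R:=\pa_tR+\frac1\delta v\cdot\nabla_xR-\frac1\tau D\cQ(\Fa)R=S .
\end{equation}
Put $\bar x=x+\frac\ka2\om$ and
\begin{gather*}
\Xi=R(x,v)\Fa(x+\ka\om,v_*)+\Fa(x,v)R(x+\ka\om,v_*),\\
\Theta=\Fa(x,v)\Fa(x+\ka\om,v_*),\qquad \dot Y=DY_\om[\rho(\bar x+\ka\,\cdot)]\big(\rho_R(\bar x+\ka\,\cdot)\big).
\end{gather*}
Then $D\cQ(\Fa)R=L_1R+L_2R$, where
\begin{align*}
L_1R&=\iint Y_{\Fa}(\bar x,\om)\{(w\cdot\om)^-\Xi'-(w\cdot\om)^+\Xi\}\,d\om\,dv_*,\\
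L_2R&=\iint\dot Y\{(w\cdot\om)^-\Theta'-(w\cdot\om)^+\Theta\}\,d\om\,dv_* .
\end{align*}
We also write $D\cQ(\Fa)=-\nu+\cK$, with $\nu=\iint Y_{\Fa}(w\cdot\om)^+\Fa(x+\ka\om,v_*)\,d\om\,dv_*$. We claim that
\begin{equation}\label{nuK}
C^{-1}\la v\ra\le\nu\le C\la v\ra,\qquad \|\cK R\|_0\le C\|R\|_0 .
\end{equation}
Indeed, by \eqref{bg}, $\nu$ differs from $\chi(\rho)\iint(w\cdot\om)^+M(x,v_*)$ by $O(\tau\la v\ra)$. Next let $\varphi(v)=\mu^{-1/2}\|R(\cdot,v)\|_{L^2_x}$. Minkowski's inequality, (Y2) and $|\Fa|\le C\mu$ give
\[
\mu^{-1/2}\|\cK R(\cdot,v)\|_{L^2_x}\le C\bK_\mu\varphi+C\la v\ra\mu^{1/2}\|\varphi\|,
\]
which proves the second bound.

\subsection{The mean field}
Define $\cW n(x)=\int n(x+\ka z)\,W_{\rho(t,x)}(dz)$.

\begin{lemma}\label{lemV}
There are self-adjoint operators $\cV(t)$ on $L^2(\T^3)$ such that, in operator norm,
\begin{equation}\label{V1}
\|\cV\|+\|\pa_t\cV\|+\|\cW\|\le C,\qquad \|\ka\nabla\cV-\cW\|\le C\tau .
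\end{equation}
Moreover, for all $n\in L^2(\T^3)$,
\begin{equation}\label{V2}
|(U\cdot\nabla\cV n,n)|\le C\delta\|n\|^2,\qquad \int\frac{n^2}\rho\,dx+(\cV n,n)\ge C^{-1}\|n\|^2 .
\end{equation}
\end{lemma}

\pf \emph{Step 1.} For a measure $\sigma$ on $\R^3$, put $T_\sigma n(x)=\int n(x+\ka z)\,\sigma(dz)$. For a Lipschitz function $g$, Minkowski's inequality gives
\begin{equation}\label{comm}
\|T_\sigma\|\le\int|\sigma|(dz),\qquad \|gT_\sigma-T_\sigma g\|\le\ka\|\nabla g\|_{L^\infty}\int|z|\,|\sigma|(dz).
\end{equation}
By (Y2), the map $\rho\mapsto W_\rho$ is smooth for the norm $\int\la z\ra^2|W|(dz)$. Multiply it by a cutoff equal to one on $J$, and expand in a Fourier series in $\rho$. On $J$ we obtain
\[
W_\rho=\sum_lg_l(\rho)W^l,\qquad V_\rho=\sum_lg_l(\rho)V^l,\qquad \sum_l\|g_l\|_{C^1}\int\la z\ra^2|W^l|(dz)<\infty .
\]
Here the $g_l$ are sines and cosines, each $W^l$ is equivariant, and $V^l$ is its potential \eqref{V}. Since $V^l$ is even, $T_{V^l}$ is self-adjoint. The components of $T_{W^l}=\ka\nabla T_{V^l}$ are skew-adjoint.

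From now on write $g_l$ for $g_l(\rho(t,x))$. Then $\cW=\sum g_lT_{W^l}$, and we define
\[
\cV=\frac12\sum_l\big(g_lT_{V^l}+T_{V^l}g_l\big).
\]
We have
\[
\ka\nabla\cV-\cW=\frac12\sum_l\big(T_{W^l}g_l-g_lT_{W^l}+\ka(\nabla g_l)T_{V^l}\big).
\]
So \eqref{V1} follows from \eqref{bg} and \eqref{comm}. By skew-adjointness,
\[
(U\cdot\cW n,n)=\frac12\sum_l\big((g_lU\cdot T_{W^l}-T_{W^l}\cdot g_lU)n,n\big)=O(\tau)\|n\|^2 .
\]
Together with \eqref{V1}, this proves the first bound in \eqref{V2}.

\emph{Step 2.} Choose finitely many smooth functions $\zeta_i$ with $\sum\zeta_i^2=1$, supported in balls $B(x_i,\ell)$. Put $n_i=\zeta_in$ and $\rho_i=\rho(t,x_i)$. Note that $(\cV n,n)=\sum_l(g_lT_{V^l}n,n)$. We commute $\zeta_i$ with $T_{V^l}$ by \eqref{comm}, and then replace $\rho$ by $\rho_i$ on the support of $\zeta_i$. This gives
\[
\int\frac{n^2}\rho\,dx+(\cV n,n)\ge\sum_i\Big\{\frac{\|n_i\|^2}{\rho_i}+(T_{V_{\rho_i}}n_i,n_i)\Big\}-(C\ell+C_\ell\ka)\|n\|^2 .
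\]
By Plancherel's identity and \eqref{stable}, the sum is at least $c_1\|n\|^2$, where $c_1>0$ depends only on $J$. We fix $\ell$ small and then take $\e$ small. \epf

\subsection{Decomposition of the linearized operator}
For $f=f(x,v)$, set
\[
n=\int\sqrt Mf\,dv,\qquad j=\int c\sqrt Mf\,dv .
\]
Let $\cS g(x)=\int_{\Sp}\om\,g(x+\ka\om)\,d\om$. We write $\bar M$ and $\bar\chi$ for $M$ and $\chi(\rho)$ evaluated at the contact point $\bar x$. Define
\begin{align*}
\Phi&=\sqrt{\bar M(v_*)}\,f(x,v)+\sqrt{\bar M(v)}\,f(x+\ka\om,v_*),\\
\cC f&=\iint\bar\chi\sqrt{\bar M(v_*)}\,\Big\{(w\cdot\om)^-\Phi'-\frac12|w\cdot\om|\Phi\Big\}d\om\,dv_*,\\
\cA f&=\cC f+\frac12\sqrt M\,\big\{\chi\,c\cdot\cS n+\cS\cdot(\chi j)\big\}.
\end{align*}
The argument for \eqref{nuK} shows that $\cA$ is the sum of a bounded operator on $L^2_{x,v}$ and of multiplication by $-\tilde\nu$, where $\tilde\nu$ is comparable to $\la v\ra$.

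\begin{lemma}\label{lemA}
If $\la v\ra^{1/2}f\in L^2$, then
\begin{equation}\label{diss}
(\cA f,f)=-\frac18\int\bar\chi\,|w\cdot\om|\,|\Phi'-\Phi|^2\,d\om\,dv_*\,dv\,dx\le0,
\end{equation}
and
\begin{equation}\label{split}
\big\|D\cQ(\Fa)(\sqrt Mf)-\sqrt M\cA f+\ka M\,c\cdot\nabla\cV n\big\|_0\le C\tau\|f\| .
\end{equation}
If $\Fa=M$ is a constant Maxwellian with any density $\rho\in I$, and $\cV=T_{V_\rho}$, then \eqref{diss} holds and the left side of \eqref{split} vanishes.
\end{lemma}

\pf \emph{Step 1. The sign.} The components of $\cS$ are skew-adjoint, so $(\cA f,f)=(\cC f,f)$. The substitution $(x,v,v_*,\om)\mapsto(x+\ka\om,v_*,v,-\om)$ preserves $\bar x$, $w\cdot\om$, $\Phi$ and $\Phi'$, and it exchanges the two terms of $\Phi$. Therefore
\[
(\cC f,f)=\frac12\int\bar\chi\Big\{(w\cdot\om)^-\Phi\Phi'-\frac12|w\cdot\om|\Phi^2\Big\}.
\]
Averaging this with the same integral written in the primed variables gives \eqref{diss}.

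\emph{Step 2. Freezing the coefficients.} Write $g_1\approx g_2$ if $\|g_1-g_2\|_0\le C\tau\|f\|$. By \eqref{bg} and (Y2), for $|\tilde x-x|\le\ka$ we have
\begin{gather*}
|\Fa(\tilde x,v)-M(x,v)|+|\sqrt M(\tilde x,v)-\sqrt M(x,v)|\le C\tau\mu^2,\\
|Y_{\Fa}(\bar x,\om)-\chi(\rho(x))|+|\chi(\rho(\tilde x))-\chi(\rho(x))|\le C\tau .
\end{gather*}
In $L_1(\sqrt Mf)$, $\sqrt M\cA f$ and $\chi M\,c\cdot\cS n$, we replace each of these coefficients by the corresponding value at $x$. This includes the factors $\sqrt M$ and $c\sqrt M$ inside $\cS n$ and $\cS\cdot j$. The function $f$ keeps its shifted arguments. Since $(\mu\mu_*)'=\mu\mu_*$, the error is bounded pointwise by
\[
C\tau\mu^{1/2}\iint\mu\mu_*\big\{|f(x,v)|+|f(x,v')|+|f(x+\ka\om,v_*)|+|f(x+\ka\om,v_*')|\big\}d\om\,dv_* .
\]
By the Cauchy--Schwarz inequality and a change of variables, this is $\approx0$.

In $L_2$ we likewise replace $\Theta$ and $\Theta'$ by $MM_*$. We also replace $\dot Y$ by $DY_\om[\rho(x)](n(\bar x+\ka\,\cdot))$. This last change is at most $C\tau\int\la z_2\ra|n(\bar x+\ka z_1)|\,d\fm_{2,\om}$, whose $L^2_x$ norm is at most $C\tau\|f\|$.

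\emph{Step 3. The frozen operator.} We have $\int(w\cdot\om)M_*\,dv_*=\rho\,c\cdot\om$. Hence, by \eqref{W},
\[
L_2(\sqrt Mf)\approx-\rho M\,c\cdot\int\om\,DY_\om[\rho(x)]\big(n(\bar x+\ka\,\cdot)\big)d\om=-M\,c\cdot(\cW n-\chi\cS n).
\]
With frozen coefficients, $\Xi=\sqrt{MM_*}\,\Phi$ and $\Xi'=\sqrt{MM_*}\,\Phi'$. Using $s^+=\frac12|s|+\frac12s$ and $\int\om\,d\om=0$, we find
\begin{align*}
L_1(\sqrt Mf)&\approx\sqrt M\cC f-\frac\chi2\iint(w\cdot\om)\sqrt{MM_*}\,\Phi\,d\om\,dv_*\\
&\approx\sqrt M\cC f-\frac\chi2M\,(c\cdot\cS n-\cS\cdot j)\approx\sqrt M\cA f-\chi M\,c\cdot\cS n .
\end{align*}
The sum is $\sqrt M\cA f-M\,c\cdot\cW n$, and \eqref{V1} gives \eqref{split}. For a constant Maxwellian, every $\approx$ above is an equality. \epf

\subsection{The energy estimate}

\begin{proposition}\label{propL}
If $S\in Z^2$ and $\|R(0)\|_2<\infty$, then \eqref{lin} has a unique solution in $X^2$, and
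\begin{equation}\label{linest}
\|R\|_{X^2}\le C\tau^{-3}\big(\|R(0)\|_2+\|S\|_{Z^2}\big).
\end{equation}
\end{proposition}

\pf For fixed $\e$, \eqref{nuK} shows that $\cT$ is a bounded perturbation of the damped transport operator $\pa_t+\delta^{-1}v\cdot\nabla_x+\tau^{-1}\nu$. Duhamel iteration gives existence and uniqueness in $X^0$, together with the energy identity. We prove \eqref{linest} in four steps.

\emph{Step 1. Splitting the solution.} Define
\[
\cE f=f\,\Big(\pa_t+\frac1\delta v\cdot\nabla_x\Big)\sqrt M-\frac1\tau\Big\{D\cQ(\Fa)(\sqrt Mf)-\sqrt M\cA f+\ka M\,c\cdot\nabla\cV n\Big\}.
\]
By \eqref{bg} and \eqref{split}, $\|\cE f\|_0\le C\|f\|$. For a large constant $L$, consider the system
\begin{align}
\pa_tf+\frac1\delta v\cdot\nabla_xf-\frac1\tau\cA f+\frac1\delta\sqrt M\,c\cdot\nabla\cV n&=\frac1\tau M^{-1/2}\mathbf 1_{|v|\le L}\cK h,\label{f}\\
\pa_th+\frac1\delta v\cdot\nabla_xh+\frac1\tau\big(\nu-\mathbf 1_{|v|>L}\cK\big)h&=S-\cE f,\label{h}
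\end{align}
with $f(0)=0$ and $h(0)=R(0)$. By \eqref{V1}, $\nabla\cV$ is bounded for fixed $\e$. So this system is again a bounded perturbation of damped transport, and it has a solution with $\sqrt\mu f,\,h\in X^0$. Equation \eqref{f} says that
\begin{equation}\label{Tf}
\cT(\sqrt Mf)=\cE f+\tau^{-1}\mathbf 1_{|v|\le L}\cK h .
\end{equation}
Adding \eqref{h} and using uniqueness, we get $R=\sqrt Mf+h$.

\emph{Step 2. Estimate of $h$.} By \eqref{nuK}, $|(\mathbf 1_{|v|>L}\cK h,h/\mu)|\le CL^{-1/2}\|h\|_{0,+}^2$. Fix $L$ so that this is absorbed by $\nu$. Multiplying \eqref{h} by $h/(\tau\mu)$ and using Young's inequality, we obtain, for some $c_2>0$,
\begin{equation}\label{hest}
\frac1\tau\frac d{dt}\|h\|_0^2+\frac{c_2}{\tau^2}\|h\|_{0,+}^2\le C\big(\|S\|_{0,-}^2+\|f\|^2\big).
\end{equation}

\emph{Step 3. Estimate of $f$.} Let $\mathcal H=\|f\|^2+(\cV n,n)$. We have
\[
\|f\|^2=\Big\|f-\frac n\rho\sqrt M\Big\|^2+\int\frac{n^2}\rho\,dx .
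\]
So $\mathcal H$ is equivalent to $\|f\|^2$ by Lemma \ref{lemV}. From \eqref{f} and \eqref{diss},
\begin{equation}\label{f1}
\frac12\frac d{dt}\|f\|^2\le-\frac1\delta(\nabla\cV n,j)+\frac C\tau\|h\|_0\|f\| .
\end{equation}
Now integrate \eqref{Tf} in $v$. The collision term drops out, because $\int\cQ(F)\,dv=0$ for every $F$. This yields
\[
\pa_tn+\frac1\delta\dv(j+Un)=\mathfrak s,\qquad \|\mathfrak s\|\le C\|f\|+\frac C\tau\|h\|_0 .
\]
Since $\cV$ maps $L^2$ into $H^1$, we may test this equation with $\cV n$. By \eqref{V1} and \eqref{V2},
\begin{align*}
\frac12\frac d{dt}(\cV n,n)&=\frac1\delta(\nabla\cV n,j+Un)+(\cV n,\mathfrak s)+\frac12\big((\pa_t\cV)n,n\big)\\
&\le\frac1\delta(\nabla\cV n,j)+C\|f\|^2+\frac C\tau\|h\|_0\|f\| .
\end{align*}
The singular term cancels the one in \eqref{f1}. Combining the result with \eqref{hest}, we get
\[
\frac d{dt}\Big(\mathcal H+\frac1\tau\|h\|_0^2\Big)+\frac{c_2}{2\tau^2}\|h\|_{0,+}^2\le C\mathcal H+C\|S\|_{0,-}^2 .
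\]
Since $\|\sqrt Mf\|_{0,+}\le C\|f\|$, Gr\"onwall's inequality gives
\begin{equation}\label{X0}
\|R\|_{X^0}\le C\big(\tau^{-1/2}\|R(0)\|_0+\|S\|_{Z^0}\big).
\end{equation}

\emph{Step 4. Derivatives.} Let $1\le|\alpha|\le2$. In $\pa_x^\alpha\cT R-\cT\pa_x^\alpha R$, at least one derivative falls on $\Fa$ or on $\rho$. By \eqref{bil}, \eqref{bg} and (Y2), the $Z^0$ norm of this commutator is at most $C\tau^{-1}\|R\|_{X^{|\alpha|-1}}$. Apply \eqref{X0} to difference quotients of order one, and then of order two. Each step costs a factor $\tau^{-1}$, and \eqref{linest} follows. \epf

\section{Estimate of the remainder: proof of Theorem \ref{thm1}}

\emph{Step 1. Existence.} The function $F=\Fa+R$ solves \eqref{E} if and only if
\begin{equation}\label{rem}
\cT R=\frac1\tau\Gamma(R)-\frac1\delta\mathcal R,\qquad \Gamma(R)=\cQ(\Fa+R)-\cQ(\Fa)-D\cQ(\Fa)R .
\end{equation}
By \eqref{res} and the choice of $N$, we have $\delta^{-1}\|\mathcal R\|_{Z^2}\le\tau^K$. On the ball $\|R\|_{X^2}\le\tau^{9/2}$, the density of $\Fa+R$ stays in a compact subset of $I$. Thus \eqref{D2} gives
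\[
\|\Gamma(R)-\Gamma(\tilde R)\|_{Z^2}\le C\tau^{9/2}\|R-\tilde R\|_{X^2}
\]
on this ball.

Let $\Psi(R)$ solve \eqref{lin} with the source in \eqref{rem} and the data $F_{\rm in}-\Fa(0)$. By \eqref{linest}, $\Psi$ has Lipschitz constant $C\tau^{1/2}$, and $\|\Psi(0)\|_{X^2}\le C\tau^{K-3}\le C\tau^5$. So $\Psi$ is a contraction of the ball, and its fixed point satisfies the first bound in \eqref{main}. Any solution with that bound lies in the ball, which proves uniqueness. The second bound follows from Proposition \ref{prop}, since $\tau\le\e\delta$.

\emph{Step 2. Positivity.} Since $\|R\|_2$ is small, $Y_F$ is bounded above and below by positive constants. For the same reason, the coefficient of $F(x,v)$ in the loss term is at least $C^{-1}\la v\ra$. In the gain term we use $F_1F_2\ge-|F_1|F_2^--F_1^-|F_2|$ and $|F|\le C\mu+|R|$.

Multiply \eqref{E} by $-\ka F^-/\mu$ and integrate. We estimate the contribution of $C\mu$ as in \eqref{nuK}, and that of $|R|$ by \eqref{bil} and Sobolev embedding. For some $c_3>0$ this gives
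\[
\tau\frac d{dt}\|F^-\|_0^2+c_3\|F^-\|_{0,+}^2\le C\|R\|_2\|F^-\|_{0,+}^2+C\big(1+\|R\|_{2,+}^2\big)\|F^-\|_0^2 .
\]
The first term on the right is absorbed. By Gr\"onwall's inequality, $F^-(0)=0$ implies $F^-\equiv0$.

\emph{Step 3. Nonnegative data.} Take $F_{\rm in}=\Fa(0)\mathbf 1_{|v|^2\le A|\log\e|}$. Since $|\pa_x^\alpha\Fa|\le C\mu^3$, condition \eqref{data} holds for a large fixed $A$. On the support of $F_{\rm in}$ we have $M\ge\e^{CA}$. There \eqref{bg} gives $|\Fa-M|\le C_\gamma\e^{1-CA(1-\gamma)}M$. Choosing $\gamma$ close to one, we get $F_{\rm in}\ge0$ for small $\e$. Theorem \ref{thm1} is proved. \epf

\section{Unstable densities: proof of Theorem \ref{thm2}}

The function $\widehat V=\widehat V_{\bar\rho}$ is radial and continuous. So we may assume that $1+\bar\rho\widehat V(\xi_0e_1)<0$ with $\xi_0>0$. Take $\ka=\xi_0/(2\pi l)$ with $l\in\mathbb N$, and set $z=x/\ka$ and $s=t/\tau$. Then \eqref{E} becomes the same equation with $\delta=\ka=1$. We consider solutions that depend on $z_1$ only, with period $2\pi/\xi_0$. They define solutions on $\T^3$.

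Write $F=M+\sqrt Mf$. By Lemma \ref{lemA}, the linearized equation is
\[
\pa_sf=\cB f:=-v\cdot\nabla_zf+\cA f-\sqrt M\,v\cdot\nabla_z(V_{\bar\rho}*n).
\]
Let $\cA_\xi$ and $\cB_\xi$ denote the actions of $\cA$ and $\cB$ on $e^{i\xi\cdot z}\varphi(v)$, for $\xi\in\xi_0\mathbb Ze_1$. For $f=g(z)\sqrt M$, the two terms in the definition of $\cA f$ are $\mp\frac12\chi\bar\rho\sqrt M\,v\cdot\cS g$. Hence $\cA_\xi\sqrt M=0$. With $A_\xi=i\xi\cdot v-\cA_\xi$, it follows that
\[
\cB_\xi\varphi=-A_\xi\varphi-\widehat V(\xi)\,(\varphi,\sqrt M)\,A_\xi\sqrt M .
\]

\emph{Step 1. A positive eigenvalue.} Let $\xi=\xi_0e_1$. By \eqref{diss}, $-A_\xi$ generates a contraction semigroup on $L^2_v$. We first show that $A_\xi$ is injective. If $A_\xi\varphi=0$, then $\Phi'=\Phi$. For $\psi=\varphi/\sqrt M$ this reads
\[
\psi(v')-\psi(v)+e^{i\xi\cdot\om}\{\psi(v_*')-\psi(v_*)\}=0\quad\text{a.e.}
\]
Replace $\om$ by $-\om$ and subtract. We get $\psi(v_*')=\psi(v_*)$ almost everywhere, so $\psi$ is constant. Then $A_\xi\varphi=i\xi\cdot v\,\varphi$, and $\varphi=0$.

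For $\lambda>0$, put
\[
\varphi_\lambda=\lambda(\lambda+A_\xi)^{-1}\sqrt M-\sqrt M,\qquad d(\lambda)=\widehat V(\xi)(\varphi_\lambda,\sqrt M).
\]
Then $(\lambda+A_\xi)\varphi_\lambda=-A_\xi\sqrt M$. So $\lambda$ is an eigenvalue of $\cB_\xi$ if $d(\lambda)=1$. The function $d$ is continuous. It is real, because $A_\xi$ commutes with $\varphi\mapsto\overline{\varphi(-\,\cdot)}$. As $\lambda\to\infty$, $d(\lambda)\to0$. As $\lambda\to0$, the mean ergodic theorem and injectivity give $\lambda(\lambda+A_\xi)^{-1}\to0$ strongly. Hence $d(\lambda)\to-\bar\rho\widehat V(\xi)>1$, and $d(\lambda)=1$ for some $\lambda>0$.

\emph{Step 2. Growth of the semigroup.} As in Step 3 of Proposition \ref{propL}, the quantity $\|\varphi\|^2+\widehat V(\xi)|(\varphi,\sqrt M)|^2$ does not increase along $e^{s\cB_\xi}$. Since $\widehat V$ tends to zero at infinity, these semigroups are uniformly bounded for all but finitely many $\xi$. For $\xi=0$ the semigroup is contractive.

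For each $\xi$, the operator $\cB_\xi+i\xi\cdot v+\tilde\nu$ is the sum of a finite rank operator and an operator dominated pointwise by $C\bK_M$. An operator on $L^2$ that is dominated pointwise by a compact positive operator is compact \cite{Pitt}. Therefore $e^{s\cB_\xi}$ is a compact perturbation of an exponentially decaying semigroup. If its growth bound is positive, that bound is the real part of an eigenvalue.

Together with Step 1, this gives $\Lambda>0$, a frequency $\xi\ne0$ and an eigenfunction $\varphi$ of $\cB_\xi$ whose eigenvalue has real part $\Lambda$, such that
\[
\|e^{s\cB}\|\le Ce^{3\Lambda s/2}\quad\text{on }\mathfrak H:=H^2_zL^2_v .
\]
Lemma \ref{lemG}(i), applied to the eigenvalue equation, gives $|\varphi|\le CM^{3/8}$.

\emph{Step 3. Nonlinear instability.} We use the bootstrap of Guo and Strauss \cite{GS}. Let $f_\sharp=\operatorname{Re}(e^{i\xi\cdot z}\varphi)$. For small $\eta>0$, put
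\[
f(0)=\eta f_\sharp\,\mathbf 1_{\eta|\varphi|\le\sqrt M}.
\]
Then $F(0)\ge0$. On the discarded set $M^{1/8}\le C\eta$, so $|\varphi|\le C\eta M^{1/4}$ there. Thus $f(0)=\eta f_\sharp+O(\eta^2)$ in $\mathfrak H$.

On a unit time interval, the elementary energy estimate for damped transport and \eqref{D2}, with the weight $M$, allow a contraction argument for small data. It gives
\[
f(m+1)=e^{\cB}f(m)+O\big(\|f(m)\|_{\mathfrak H}^2\big).
\]
The solution is nonnegative by Step 2 of \S5. Suppose that $\|f(k)\|_{\mathfrak H}\le2\eta e^{\Lambda k}\|f_\sharp\|_{\mathfrak H}$ for $k<m$. Then
\[
\|f(m)-\eta e^{m\cB}f_\sharp\|_{\mathfrak H}\le C\eta^2\sum_{k=0}^{m}e^{3\Lambda(m-k)/2}e^{2\Lambda k}\le C(\eta e^{\Lambda m})^2 .
\]
Since $\xi\neq0$, we have $\|e^{m\cB}f_\sharp\|_{\mathfrak H}=e^{\Lambda m}\|f_\sharp\|_{\mathfrak H}$. So the induction continues as long as $\eta e^{\Lambda m}\le\eta_0$, where $\eta_0$ is a small fixed constant.

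Likewise $\|\sqrt Me^{m\cB}f_\sharp\|_0=c_4e^{\Lambda m}$, with $c_4>0$ independent of $l$. At the last admissible $m$ we therefore have
\[
\|F-M\|_0\ge c_4e^{-\Lambda}\eta_0-C\eta_0^2=:c_0,
\]
which is positive if $\eta_0$ is small. Finally take $\eta=\tau^{K+3}$. In the original variables, $\|F(0)-M\|_2\le C\ka^{-2}\eta\le\tau^K$, and $t_\e=\tau m\le C_K\tau|\log\e|$. Theorem \ref{thm2} is proved. \epf

\appendix
\section{Proof of formula \eqref{NS}}\label{app}

This is Enskog's computation \cite[Chapter 16]{CC}. We repeat it to show that it holds under (Y1) and (Y2). Let $\mathsf A=c\otimes c-\frac13|c|^2\mathrm{Id}$ and $\mathsf B=\frac12c(|c|^2-5\theta)$. Define
\begin{equation}\label{coefB}
\lambda_1^B=-\frac1\theta\int\mathsf A_{12}\,\cL^{-1}(\mathsf A_{12}M)\,dv,\qquad \lambda_2^B=-\frac1{\theta^2}\int\mathsf B_1\,\cL^{-1}(\mathsf B_1M)\,dv .
\end{equation}
We shall use $\int\om_i\om_j\om_k\om_l\,d\om=\frac{4\pi}{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, where $\delta_{ij}$ is the Kronecker symbol.

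\emph{Step 1. The kinetic fluxes.} In $\pa_\ka\cQ(M)|_{\ka=0}$, the derivative of $Y$ contributes a combination of the functions $c_iM$, which $\mathbf I-\bP$ removes. The remaining part is
\[
-\frac\chi2\iint(w\cdot\om)MM_*\,\om\cdot\nabla_x\{\log M(v_*')+\log M(v_*)\}\,d\om\,dv_* .
\]
We integrate in $v_*$ and discard elements of the range of $\bP$. The result is
\[
-\rho\chi M\int\Big\{\frac{(c\cdot\om)^2}{2\theta}\,\om\otimes\om:\nabla U+\frac{(c\cdot\om)^3}{4\theta^2}\,\om\cdot\nabla\theta\Big\}d\om .
\]
Also $(\mathbf I-\bP)(\delta\pa_t+v\cdot\nabla_x)M=M(\mathsf A:\nabla U/\theta+\mathsf B\cdot\nabla\theta/\theta^2)$. Hence
\[
\chi\cL G_1=M\Big\{\Big(1+\frac{2y}5\Big)\frac{\mathsf A:\nabla U}\theta+\Big(1+\frac{3y}5\Big)\frac{\mathsf B\cdot\nabla\theta}{\theta^2}\Big\}.
\]
By the rotation invariance of $\cL$,
\begin{align*}
\Pi^{\rm k}&:=\int\mathsf AG_1\,dv=-\Big(1+\frac{2y}5\Big)\frac{\lambda_1^B}\chi\,\mathbb D(U),\\
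q^{\rm k}&:=\int\mathsf BG_1\,dv=-\Big(1+\frac{3y}5\Big)\frac{\lambda_2^B}\chi\,\nabla\theta .
\end{align*}

\emph{Step 2. The collisional fluxes.} With $\mathsf c=\frac12(c+c_*)$, we have
\[
v-v'=(w\cdot\om)\om,\qquad \tfrac12(|v|^2-|v'|^2)=(w\cdot\om)\,\om\cdot(U+\mathsf c).
\]
The terms with $U$, here and in the kinetic flux, add up to $\Pi_1U$. At first order in $\ka$, the symmetric integral in $s$ in \eqref{flux} contributes nothing. Neither does $Y_F(x,\om)$, because $DY_\om[\rho]$ is even. Two contributions remain.

The first comes from $G_1M_*+MG_{1*}$. Its stress and heat flux are
\[
\frac{\rho\chi}2\iint\om\otimes\om\,(c\cdot\om)^2G_1\,dv\,d\om=\frac{2y}5\Pi^{\rm k},\qquad
\frac{\rho\chi}4\iint\om\,(c\cdot\om)^3G_1\,dv\,d\om=\frac{3y}5q^{\rm k}.
\]

The second comes from the shifts of the two Maxwellians, which give
\[
\frac12MM_*\,\om\cdot\nabla_x\log\frac{M_*}M=-\frac12MM_*\Big\{\frac{(\om\cdot\nabla)U\cdot w}\theta+\frac{(\om\cdot\nabla\theta)(w\cdot\mathsf c)}{\theta^2}\Big\}.
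\]
Under the probability density $MM_*/\rho^2$, the vectors $w$ and $\mathsf c$ are independent centered Gaussians, with variances $2\theta$ and $\theta/2$ in each coordinate. The mean of $((w\cdot\om)^+)^3$ is $4\theta^{3/2}/\sqrt\pi$. So the stress and heat flux of this contribution are
\[
-\frac35\varpi\,\mathbb D(U)-\varpi\dv U\,\mathrm{Id}\qquad\text{and}\qquad-\frac32\varpi\nabla\theta .
\]
Adding the kinetic fluxes and these two contributions gives \eqref{NS}, with the coefficients \eqref{coef}. \epf

\begin{thebibliography}{99}

\bibitem{AC} L. Arkeryd and C. Cercignani, Global existence in $L^1$ for the Enskog equation and convergence of the solutions to solutions of the Boltzmann equation, J. Stat. Phys. 59 (1990).

\bibitem{BK} G.-C. Bae and C. Kim, Quantitative closure analysis toward ideal fluids, arXiv:2603.14671.

\bibitem{vBE} H. van Beijeren and M. H. Ernst, The modified Enskog equation, Physica 68 (1973).

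\bibitem{BLPT} N. Bellomo, M. Lachowicz, J. Polewczak and G. Toscani, \emph{Mathematical Topics in Nonlinear Kinetic Theory II: The Enskog Equation}, World Scientific, 1991.

\bibitem{Caflisch} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{CC} S. Chapman and T. G. Cowling, \emph{The Mathematical Theory of Non-uniform Gases}, 3rd ed., Cambridge University Press, 1970.

\bibitem{CG} F. Charles and F. Golse, Local conservation laws and entropy inequality for kinetic models with delocalized collision integrals, preprint, 2024.

\bibitem{DEL} A. De Masi, R. Esposito and J. L. Lebowitz, Incompressible Navier--Stokes and Euler limits of the Boltzmann equation, Comm. Pure Appl. Math. 42 (1989).

\bibitem{DHM} Y. Deng, Z. Hani and X. Ma, Hilbert's sixth problem: derivation of fluid equations via Boltzmann's kinetic theory, arXiv:2503.01800.

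\bibitem{Enskog} D. Enskog, Kinetische Theorie der W\"armeleitung, Reibung und Selbstdiffusion in gewissen verdichteten Gasen und Fl\"ussigkeiten, Kungl. Svenska Vetenskapsakad. Handl. 63 (1922).

\bibitem{GSR} F. Golse and L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, Invent. Math. 155 (2004).

\bibitem{Guo06} Y. Guo, Boltzmann diffusive limit beyond the Navier--Stokes approximation, Comm. Pure Appl. Math. 59 (2006).

\bibitem{Guo10} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal. 197 (2010).

\bibitem{GHW} Y. Guo, F. Huang and Y. Wang, Hilbert expansion of the Boltzmann equation with specular boundary condition in half-space, Arch. Ration. Mech. Anal. 241 (2021).

\bibitem{GJJ} Y. Guo, J. Jang and N. Jiang, Acoustic limit for the Boltzmann equation in optimal scaling, Comm. Pure Appl. Math. 63 (2010).

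\bibitem{GS} Y. Guo and W. A. Strauss, Instability of periodic BGK equilibria, Comm. Pure Appl. Math. 48 (1995).

\bibitem{HWWX} F. Huang, W. Wang, Y. Wang and F. Xiao, Hilbert expansion of the Boltzmann equation in the incompressible Euler level in a channel, arXiv preprint, October 2022.

\bibitem{JL} S. Jagodzi\'nski and M. Lachowicz, On two incompressible hydrodynamic limits of the Boltzmann--Enskog equation, I and II, Transport Theory Statist. Phys. 33 (2004).

\bibitem{Jansen} S. Jansen, Revisiting Groeneveld's approach to the virial expansion, J. Math. Phys. 62 (2021).

\bibitem{KM} J. G. Kirkwood and E. Monroe, Statistical mechanics of fusion, J. Chem. Phys. 9 (1941).

\bibitem{Lach} M. Lachowicz, On the hydrodynamic limit of the Enskog equation, Publ. Res. Inst. Math. Sci. 34 (1998).

\bibitem{OVY} S. Olla, S. R. S. Varadhan and H.-T. Yau, Hydrodynamical limit for a Hamiltonian system with weak noise, Comm. Math. Phys. 155 (1993).

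\bibitem{Pitt} L. D. Pitt, A compactness condition for linear operators on function spaces, J. Operator Theory 1 (1979).

\bibitem{PS} M. Pulvirenti and S. Simonella, Some considerations on the fluid-dynamical limit of particle systems, arXiv:2609.18550.

\bibitem{Res} P. R\'esibois, $H$-theorem for the (modified) nonlinear Enskog equation, J. Stat. Phys. 19 (1978).

\bibitem{SR} L. Saint-Raymond, Convergence of solutions to the Boltzmann equation in the incompressible Euler limit, Arch. Ration. Mech. Anal. 166 (2003).

\bibitem{dSC} I. M. de Schepper and E. G. D. Cohen, Very-short-wavelength collective modes in fluids, J. Stat. Phys. 27 (1982).

\end{thebibliography}

\end{document}
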